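\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bb}{{\bf b}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\frG}{{\mathfrak G}}
\newcommand{\frJ}{{\mathfrak J}}
\newcommand{\frX}{{\mathfrak X}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
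\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\sI}{{\mathscr I}}
\newcommand{\sDc}{{\mathscr D}_{r,\chi}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\Dan}{\cD^{an}_{\sB,\chi}}
\newcommand{\uD}{\underline{D}_r}
\newcommand{\uDt}{\underline{D}_{r,\theta}}
\newcommand{\uM}{\underline{M}_r}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\ct}{\mathbin{\hat{\otimes}}}
\newcommand{\sm}{\mathbin{\#}}
\newcommand{\car}{\stackrel{\cong}{\longrightarrow}}
\newcommand{\SSV}{\underset{\approx}{\check{V}}}

\begin{document}

\title[Localization on the Bruhat-Tits building]{A short construction of the locally analytic localization on the Bruhat-Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of rational points of a split reductive group over $\bbQ_p$. D. Patel, T. Schmidt and M. Strauch attach equivariant sheaves on the Bruhat-Tits building to admissible locally analytic $G$-representations with an infinitesimal character, compatibly with the localizations of Schneider-Stuhler and of Beilinson-Bernstein. We give a short proof of their theorem. The construction rests on one estimate: the group of level $e$ at a point of the building acts on algebraic representations by operators within $p^{-e}$ of the identity. Exactness is deduced from the algebraic Beilinson-Bernstein theorem by passing to the affine cone over the flag variety. This also closes a gap in the original argument.
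\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and let $\bG$ be a split connected reductive group over $\Qp$, with a Borel subgroup $\bB$ and a split maximal torus $\bT\subset\bB$. Put $G=\bG(\Qp)$ and let $\frg$ and $\frt$ be the Lie algebras of $\bG$ and $\bT$. We denote by $X=\bG/\bB$ the flag variety and by $\sB$ the semisimple Bruhat-Tits building.

\vskip8pt

P. Schneider and U. Stuhler localize smooth $G$-representations on $\sB$ (\cite{SS97}), and A. Beilinson and J. Bernstein localize $\frg$-modules on $X$ (\cite{BB81}). D. Patel, T. Schmidt and M. Strauch combine the two constructions into a functor on admissible locally analytic representations (\cite{PSS}). Our aim is to prove their main result by a much shorter route.

\vskip8pt

We first describe the objects involved. Fix a complete discretely valued coefficient field $K$, a level $e\geq 2$ and a radius $r\in[p^{-1},1)\cap p^{\bbQ}$. Fix also $\chi\in\frt_K^*$, put $\lambda=\chi-\rho$, and let $\theta$ be the corresponding character of the center $Z(\frg_K)$ of $U(\frg_K)$. A subscript $\theta$ on an algebra means reduction modulo $\ker\theta$. Each $z\in\sB$ has its Schneider-Stuhler group $U_z=U_z^{(e)}$, whose distribution algebra $D(U_z)$ has a Banach completion $D_r(U_z)$. For a coadmissible $D(G)_\theta$-module $M$ there are constructible sheaves $\uD$, $\uDt$ and $\uM$ on $\sB$ with stalks
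$$D_r(U_z),\qquad D_r(U_z)_\theta,\qquad M_r(U_z)=D_r(U_z)\otimes_{D(U_z)}M .$$

V. Berkovich embeds $\sB$ into the analytic space $X^{an}$, over the generic point $\eta$ of $X$. Let $\cO_\sB$ be the restriction of the structure sheaf, $\kappa(z)$ its stalk at $z$, and $\cO_{\sB,K}$ its completed extension of scalars to $K$. Let $\frb^\circ\supset\frn^\circ$ be the bundles of Borel subalgebras and of their nilradicals on $X$, with generic fibres $\frb_\eta\supset\frn_\eta$. The character $\lambda$ defines a linear form $\lambda^\circ$ on $\frb^\circ$ and a sheaf of twisted differential operators $\cD_\chi$, which induces a sheaf $\Dan$ on $\sB$.

\begin{mainthm}[Patel-Schmidt-Strauch]
\
\begin{itemize}
\item[(i)] The ring $\kappa(z)$ is a field, and $\kappa(z)\ct_{\Qp}D_r(U_z)$ is in a unique way a topological $K$-algebra such that the natural maps from the skew group ring $\kappa(z)\sm U_z$ and the skew enveloping algebra $\kappa(z)\sm U(\frg)$ are multiplicative. These algebras are the stalks of a $G$-equivariant sheaf of algebras $\cO_\sB\sm\uD$. The right ideal generated by the elements $\xi-\lambda^\circ(\xi)$, $\xi\in\frb^\circ$, is two-sided, and the quotient $\sDc$ fits into a commutative square of equivariant sheaves of algebras
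$$\begin{CD}
\underline{U}(\frg_K)_\theta @>>> \Dan\\
@VVV @VVV\\
\uDt @>>> \sDc .
\end{CD}$$
\item[(ii)] The rule $\sL_{r,\chi}(M)=\sDc\otimes_{\uDt}\uM$ is a functor from coadmissible $D(G)_\theta$-modules to $G$-equivariant $\sDc$-modules. The stalk $\sL_{r,\chi}(M)_z$ is the space of $\lambda$-coinvariants of the $\frt_K$-module
$$(\kappa(z)\ct_{\Qp}M_r(U_z))\,/\,\frn_\eta(\kappa(z)\ct_{\Qp}M_r(U_z)).$$
\item[(iii)] If $\chi$ is dominant and regular, then $\sL_{r,\chi}$ is exact.
\item[(iv)] Let $M$ be the dual of an admissible smooth representation $V$, and let $r<p^{-1/(p-1)}$. There is a natural isomorphism
$$\cO_{\sB,K}\otimes_K\SSV\car\sL_{r,\rho}(M),$$
where $\SSV$ is the Schneider-Stuhler sheaf of the smooth dual $\check V$.
\item[(v)] Let $M$ be a finite dimensional algebraic representation with infinitesimal character $\theta$. There is a natural isomorphism of $\Dan$-modules
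$$\Delta_\chi(M)^{an}_\sB:=\Dan\otimes_{U(\frg_K)_\theta}M\car\sL_{r,\chi}(M).$$
\end{itemize}
\end{mainthm}

Our references to \cite{PSS} are to the arXiv text. The base field $\Qp$, the range of $r$ and the hypothesis in (iii) are those of that paper (see its sections 1, 6.3 and 8.2). Two points are slightly sharper here. Every level $e\geq2$ is allowed, whereas loc.cit. needs $e$ beyond an inexplicit bound, and (v) holds for all $r$, not only for $r$ beyond a bound depending on $M$. If $K/\Qp$ is finite, then $\cO_{\sB,K}=\cO_\sB\otimes_{\Qp}K$ and (iv), (v) read as in loc.cit. For infinite $K/\Qp$ the scalar extension has to be completed, already for the trivial representation. We do not discuss the examples in the last section of loc.cit.

\vskip8pt

The proof has three ingredients. The first is a universal property: $D_r(H)$ acts on every Banach space on which the group $H$ acts with $\|h-1\|\leq r$ (Lem. \ref{lem-univ}). It produces the skew multiplication, the gluing maps between facets and the equivariant structure.

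The second is the observation that, over a large valued field, $U_z$ is conjugate into a principal congruence subgroup. This gives the bound $\|h-1\|<p^{-e}$ on algebraic representations (Lem. \ref{lem-estimate}), and with it an explicit basis of affinoid neighbourhoods of $z$ to which the universal property applies. Together these two ingredients replace the formal blow-ups, the overconvergence estimates for Mahler series, the completed comultiplication and the gluing computations of \cite{PSS}. They also reduce (iv) and (v) to a few lines each.

The third ingredient concerns (iii). In \cite[8.2]{PSS} the Beilinson-Bernstein theorem is applied to the coinvariants of a completed tensor product $\kappa(z)\ct N$. That theorem only covers algebraic tensor products, and for general Banach modules $N$ the conclusion is false (Rem. \ref{rem-example}). We use the finite generation of $N$ by working on the affine cone over $X$. There every element is a convergent sum of homogeneous components, these components are algebraic, and a noetherian argument carries exactness over to the completion.

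\vskip8pt

The statement of the theorem and all objects in it are due to \cite{PSS}. Making a point of $\sB$ special by extending the base field is the method of B. R\'emy, A. Thuillier and A. Werner (\cite{RTW}). Automorphisms of affinoid algebras close to the identity are also the basis of K. Ardakov's completed skew group algebras (\cite{Ard}). The works closest to our proof of (iii) are those of C. Noot-Huyghe (\cite{NH}) and of K. Ardakov and S. Wadsley (\cite{AW}). They too descend from the algebraic localization theorem by means of ample twists and noetherianity, in their case through the cohomology of sheaves on a smooth formal model. Further localization theorems of this kind are proved in \cite{Sch}, \cite{HPSS} and \cite{Ard}. These papers concern other sheaves, and we use none of their results. The passage to graded modules is of course Serre's (\cite{FAC}).

\vskip8pt

{\bf Notations.} The field $K\subset{\mathbb C}_p$ is complete and discretely valued, with $|p|=p^{-1}$ and $v(p)=1$. Unadorned tensor products are over $K$. Norms are non-archimedean, norms on algebras are submultiplicative, and $Y_{\leq1}$ is the unit ball of $Y$. Modules are left modules. The data $e$, $r$, $\chi$, $\lambda$, $\theta$ remain fixed as above.

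\section{Distribution algebras and small actions}

In this section and the next, $H\subset G$ is an open uniform pro-$p$ subgroup. The $p^i$-th powers in $H$ form an open subgroup $H^{p^i}$. These subgroups are the lower $p$-series of $H$ and a basis of neighbourhoods of $1$ (\cite[ch. 3, 4]{DDMS}). We assume that
\begin{equation}\label{eq-comm}
[H^{p^i},H^{p^j}]\subset H^{p^{i+j+2}}\qquad(i,j\geq0).
\end{equation}

\subsection{Completions and coadmissible modules}
Let $h_1,\dots,h_d$ be a minimal system of topological generators of $H$, so that every element is uniquely a product $h_1^{a_1}\cdots h_d^{a_d}$ with $a_i\in\bbZ_p$. Put $b_i=h_i-1$ and $\bb^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$. The algebra $D(H)$ of $K$-valued locally analytic distributions has the completion
$$D_r(H)=\Big\{\sum_\alpha d_\alpha\bb^\alpha:\ d_\alpha\in K,\ |d_\alpha|r^{|\alpha|}\to0\Big\}$$
for the norm $\|\sum d_\alpha\bb^\alpha\|_r=\max|d_\alpha|r^{|\alpha|}$ (\cite[\S4]{ST03}). One has $\|h-1\|_r\leq r$ for all $h\in H$. The group ring $K[H]$ is dense in $D(H)$ and in $D_r(H)$, and $Z(\frg_K)$ is central (\cite[Lem. 3.1, Prop. 3.7]{ST02}). The Lie algebra $\frg\subset D_r(H)$ is spanned by the elements
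\begin{equation}\label{eq-log}
\log h=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}(h-1)^n=\lim_{n\to\infty}p^{-n}(h^{p^n}-1),\qquad h\in H.
\end{equation}

\begin{thm}[Schneider-Teitelbaum]\label{thm-ST}
\
\begin{itemize}
\item[(i)] The Banach algebra $D_r(H)$ is noetherian, and $\|b_ib_j-b_jb_i\|_r<r^2$.
\item[(ii)] It is flat as a right $D(H)$-module. If $M$ is coadmissible, then $M_r(H)=D_r(H)\otimes_{D(H)}M$ is finitely generated and the image of $M$ is dense in it.
\item[(iii)] A finitely generated module over a left noetherian Banach algebra has a unique Banach module topology. Its submodules are closed, and homomorphisms between such modules are continuous.
\end{itemize}
\end{thm}

\begin{proof}
See \cite[Prop. 2.1, \S3, Thms. 4.5 and 4.10]{ST03}. Parts (i) and (ii) are proved there for radii in $(p^{-1},1)\cap p^\bbQ$ and for saturated $p$-valuations $\omega$ with $\omega(h_i)+\omega(h_j)>p/(p-1)$. To include $r=p^{-1}$, let $\omega=i+p/(p-1)$ on $H^{p^i}\setminus H^{p^{i+1}}$. By (\ref{eq-comm}) this is such a $p$-valuation, and its norm of radius $r^{(p-1)/p}>p^{-1}$ is our $\|\cdot\|_r$.
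\end{proof}

\subsection{A universal property}

\begin{lemma}\label{lem-univ}
Let $B$ be a $K$-Banach algebra and $\varphi:H\to B^\times$ a homomorphism with $\|\varphi(h)-1\|\leq r$ for all $h$. Then $\varphi$ extends uniquely to a contractive algebra homomorphism $D_r(H)\to B$.
\end{lemma}

\begin{proof}
The binomial formula gives $\|\varphi(h^p)-1\|\leq\max(p^{-1},r^{p-1})\|\varphi(h)-1\|$. Hence $\varphi$ is continuous, and for the same reason so is $H\to D_r(H)$. Consider the contractive linear map $D_r(H)\to B$ given by
$$\bb^\alpha\mapsto(\varphi(h_1)-1)^{\alpha_1}\cdots(\varphi(h_d)-1)^{\alpha_d}.$$
It agrees with $\varphi$ on the products $h_1^{a_1}\cdots h_d^{a_d}$ with integers $a_i\geq0$, hence on $H$. Since $K[H]$ is dense, it is multiplicative and unique.
\end{proof}

\begin{dfn}
A linear action of $H$ on a $K$-Banach space $Y$ is {\it small} if $\|hy-y\|\leq r\|y\|$ for all $h\in H$ and $y\in Y$.
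\end{dfn}

By the lemma, a small action is the same as a $D_r(H)$-module structure with $\|\delta y\|\leq\|\delta\|_r\|y\|$. We give each finitely generated $D_r(H)$-module a quotient norm from a free module, so that its $H$-action is small. If $Y$ and $Y'$ are small, then so is the diagonal action on $Y\ct Y'$, because
$$h\otimes h-1=(h-1)\otimes h+1\otimes(h-1).$$
This identity and (\ref{eq-log}) show that $\frg$ acts on $Y\ct Y'$ by the Leibniz rule.

\section{Completed skew group rings}

Let $\cA$ be a $K$-affinoid algebra with a Banach algebra norm and a small action of $H$ by automorphisms. A {\it small $\cA$-module} is a Banach $\cA$-module $Y$, with $\|ay\|\leq\|a\|\|y\|$, together with a small semilinear action of $H$. An example is $\cA\ct N$, for any finitely generated $D_r(H)$-module $N$.

\subsection{The multiplication}

\begin{prop}\label{prop-skew}
The multiplication of the skew group ring $\cA\sm H$ extends uniquely to a Banach algebra structure on $\cA\ct D_r(H)$. This algebra, denoted by $\cA\sm D_r(H)$, has the following properties.
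\begin{itemize}
\item[(i)] The natural maps from $D_r(H)$ and from $\cA\sm U(\frg_K)$ are multiplicative.
\item[(ii)] It acts continuously on every small $\cA$-module, and continuous $\cA\sm H$-linear maps between such modules are $\cA\sm D_r(H)$-linear.
\item[(iii)] A group homomorphism $H\to H'$ and a compatible continuous algebra homomorphism $\cA\to\cA'$ induce a continuous algebra homomorphism $\cA\sm D_r(H)\to\cA'\sm D_r(H')$.
\end{itemize}
\end{prop}

\begin{proof}
For a small $\cA$-module $Y$, the rule $(a\otimes\delta)y=a(\delta y)$ defines a contractive bilinear map $(\cA\ct D_r(H))\times Y\to Y$. For $Y=\cA\ct D_r(H)$ this is the multiplication. On the dense subspace $\cA\otimes K[H]$ we recover the multiplication of $\cA\sm H$ and its action on $Y$. So uniqueness, associativity, (ii) and the first half of (i) follow by continuity. The second half of (i) is the Leibniz rule $\frx a=a\frx+\frx(a)$. In (iii), Lem. \ref{lem-univ} provides a map $D_r(H)\to D_r(H')$, and the tensor product of the two maps is multiplicative on $\cA\sm H$.
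\end{proof}

Every $K$-Banach space is isomorphic to a space $c_0(\Sigma)$ of null families (\cite[Prop. 10.1]{NFA}). By the open mapping theorem, $\ct$ therefore preserves exact sequences of Banach spaces. Applying this to a finite presentation of a finitely generated $D_r(H)$-module $N$, we get
\begin{equation}\label{eq-basechange}
(\cA\sm D_r(H))\otimes_{D_r(H)}N=\cA\ct N .
\end{equation}

\begin{lemma}\label{lem-noeth}
Let $H$ act by automorphisms on the Tate algebra $\hS=K\langle t_1,\dots,t_m\rangle$, with $\|h-1\|\leq p^{-2}$. Then $\hS\sm D_r(H)$ is left noetherian.
\end{lemma}

\begin{proof}
The monomials $t^\beta\bb^\alpha$ form an orthogonal basis, with norms $r^{|\alpha|}$. So the graded ring of the norm filtration is generated by the symbols of the $t_j$ and $b_i$ over the noetherian ring ${\rm gr}\,K$. These symbols commute, by Thm. \ref{thm-ST}(i) and because
$$b_it_j-t_jb_i=(h_i(t_j)-t_j)h_i$$
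has norm at most $p^{-2}<r$. Hence the graded ring is noetherian. The filtration is complete, and it is discrete since $r\in p^\bbQ$. Thus the ring itself is noetherian (\cite[Prop. 1.1]{ST03}).
\end{proof}

\subsection{First order relations}
Let $\tg=K\oplus\frg_K\subset D_r(H)$, with the induced norm. The adjoint action of $H$ on $\tg$ is small, since $hwh^{-1}-w=((h-1)w-w(h-1))h^{-1}$. For a finitely generated $D_r(H)$-module $N$, we let $\cA\otimes\tg$ operate $\cA$-linearly on $\cA\ct N$ by
$$(a\otimes w)*(a'\otimes n)=aa'\otimes wn .$$
If $J\subset\cA\otimes\tg$ is an $\cA$-submodule with generators $\xi_1,\dots,\xi_l$, we put
$$J*N=\sum_i\xi_i*(\cA\ct N),\qquad\Phi_J(N)=(\cA\ct N)/(J*N).$$
This does not depend on the generators. The functor $\Phi_J$ is right exact, being the cokernel of a morphism of exact functors.

\begin{lemma}\label{lem-sub}
If $J$ is $H$-stable, then $J*N$ is an $\cA\sm D_r(H)$-submodule of $\cA\ct N$.
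\end{lemma}

\begin{proof}
As $\cA$ is noetherian, $J$ is closed, so $J\ct N$ is a small $\cA$-module. The map $J\ct N\to\cA\ct N$, $\xi\otimes n\mapsto\xi*(1\otimes n)$, is continuous, $\cA$-linear and $H$-equivariant. By Prop. \ref{prop-skew}(ii) its image is a submodule. Composing with the surjection $\cA^l\ct N\to J\ct N$ given by the $\xi_i$, we see that this image is $J*N$.
\end{proof}

\section{The building and the flag variety}

Let $\frG$ be the split reductive model of $\bG$ over $\bbZ_p$ belonging to a special vertex $x_0$ in the apartment $A$ of $\bT$. Let $\mathfrak T$ and $\frX$ be the corresponding models of $\bT$ and $X$, and let $x_\alpha:{\mathbb G}_a\to\frG$ be parametrizations of the root subgroups. Taking $x_0$ as origin, we view the roots as linear forms on $A$.

\subsection{The groups $U_z$}
For $z\in A$ and $n\geq0$, the group $U_z^{(n)}$ of \cite[I.2]{SS97} is generated by the groups
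\begin{equation}\label{eq-factors}
\ker\big(\mathfrak T(\bbZ_p)\to\mathfrak T(\bbZ/p^{n+1})\big)\quad\text{and}\quad\{x_\alpha(u):u\in\Qp,\ v(u)>n-\alpha(z)\},
\end{equation}
where $\alpha$ runs through the roots. The formula $U^{(n)}_{gz}=gU^{(n)}_zg^{-1}$ extends the definition to all of $\sB$. The star $St(z)$ is the union of the facets whose closure contains $z$. It is an open neighbourhood of $z$.

We use the following facts (\cite[I.2.7, I.2.9, I.2.11]{SS97}, \cite[6.4.44]{BT}). The groups $U_z^{(n)}$ are compact and open, they fix $z$, and they form a basis of neighbourhoods of $1$. For $z\in A$ the product map from the groups (\ref{eq-factors}), suitably ordered, to $U_z^{(n)}$ is bijective. Moreover
$$U_z^{(n)}\subset U_{z'}^{(n)}\ \text{ for }z'\in St(z),\qquad[U_z^{(n)},U_z^{(n')}]\subset U_z^{(n+n')}.$$
The next lemma is well known; \cite[4.3]{PSS} credits a version of it to H. Frommer.

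\begin{lemma}
The group $H=U_z=U_z^{(e)}$ is uniform, $H^{p^i}=U_z^{(e+i)}$, and (\ref{eq-comm}) holds.
\end{lemma}

\begin{proof}
We may assume $z\in A$. Write $H_n=U_z^{(n)}$ for $n\geq e$. Each group (\ref{eq-factors}) is a free $\bbZ_p$-module of finite rank, and raising $n$ by one replaces it by its $p$-th powers. So $H$ is topologically finitely generated and $H_{n+1}\subset H_n^p$. The commutator relation shows that $H_n/H_{n+1}$ is central in $H/H_{n+1}$. By the product decomposition it is elementary abelian of order $p^{\dim\bG}$. Hence the $H_n$ form the lower $p$-series and $[H,H]\subset H_{e+1}=H^p$, so $H$ is uniform. Finally (\ref{eq-comm}) follows from the commutator relation and $e\geq2$.
\end{proof}

In particular our norms on $D(U_z)$ are those of \cite[4.3]{PSS}.

\subsection{Twisted differential operators}
The bundle $\frb^\circ$ is the kernel of the surjection from $\cO_X\otimes_{\Qp}\frg$ to the tangent sheaf. Composing $\frb^\circ\to\frb^\circ/\frn^\circ=\cO_X\otimes_{\Qp}\frt$ with $\lambda$ gives the linear form $\lambda^\circ$ on $X_K$. The elements $\xi-\lambda^\circ(\xi)$ form a $\bG$-equivariant subbundle
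$$\cJ\subset\cO_{X_K}\otimes\tg .$$
The right ideal which it generates in $\cO_{X_K}\sm U(\frg_K)$ is two-sided, and the quotient is $\cD_\chi$. We take the positive roots to be the weights of $\frt$ in $\frg/{\rm Lie}(\bB)$, which is the sign convention required for the next theorem. Then $\rho$ is their half sum, and $\chi$ is {\it dominant and regular} if $\chi(\check\alpha)\notin\{0,-1,-2,\dots\}$ for all positive $\alpha$.

\begin{thm}[Beilinson-Bernstein, \cite{BB81}]\label{thm-BB}
The map $U(\frg_K)\to\Gamma(X_K,\cD_\chi)$ factors through $U(\frg_K)_\theta$. If $\chi$ is dominant and regular, the functor $\Delta_\chi(N)=\cD_\chi\otimes_{U(\frg_K)_\theta}N$ on $U(\frg_K)_\theta$-modules is exact.
\end{thm}

Both assertions can be checked over an algebraic closure of $K$, which is the setting of \cite{BB81}. For an affine open $X'\subset X_K$, the module $\Delta_\chi(N)(X')$ is the quotient of $\cO(X')\otimes N$ by the span of $\cJ(X')*(\cO(X')\otimes N)$.

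\subsection{The Berkovich embedding}
The building is a $G$-stable subspace of $X^{an}$ (\cite[5.5]{Ber}, \cite[\S2]{RTW}). A point $z\in A$ is placed in $X^{an}$ as follows. Choose a complete valued extension $\Omega$ of $\Qp$ and $\tau\in\bT(\Omega)$ with $v(\alpha(\tau))=-\alpha(z)$ for all roots, so that $\tau x_0=z$ in the building over $\Omega$. Let $\gamma\in X_\Omega^{an}$ be the Gauss point, that is, the point reducing to the generic point of the special fibre of $\frX_{o_\Omega}$. Then $z$ is the image of $\tau\gamma$ in $X^{an}$.

We fix a very ample $\frG$-equivariant line bundle $\cL$ on $\frX$.

\begin{lemma}\label{lem-estimate}
Let $z\in\sB$ and let $E$ be a finite dimensional algebraic representation of $\bG$ over $\Qp$. There is a norm on $E$ such that
$$\|ht-t\|<p^{-e}\|t\|\qquad\text{for all }h\in U_z\text{ and }0\neq t\in E.$$
If $E=H^0(X,\cL^k)$, it can be chosen so that $|(t/s)(z)|=\|t\|/\|s\|$ for all $s\neq0$. In particular $z$ lies over $\eta$.
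\end{lemma}

\begin{proof}
By equivariance we may assume $z\in A$. Choose a $\frG$-stable lattice in $E$ (\cite[I.10.4]{Jan}), namely $H^0(\frX,\cL^k)$ in the second case. It defines a norm $\|\cdot\|_0$ on $E_\Omega$, and we put $\|t\|=\|\tau^{-1}t\|_0$.

Since $\tau^{-1}x_\alpha(u)\tau=x_\alpha(\alpha(\tau)^{-1}u)$, conjugation by $\tau^{-1}$ takes the groups (\ref{eq-factors}), for $n=e$, into the kernel of $\frG(o_\Omega)\to\frG(o_\Omega/p^e\mathfrak m_\Omega)$. An element of this kernel acts on the lattice by a matrix congruent to $1$ modulo $p^e\mathfrak m_\Omega$. This proves the inequality.

A section of $\cL^k$ with $\|t\|_0=1$ has nonzero reduction, so it generates $\cL^k$ at the generic point of the special fibre. Hence $|(t/s)(\gamma)|=\|t\|_0/\|s\|_0$, and translating by $\tau$ gives the second claim.
\end{proof}

\subsection{Affinoid neighbourhoods}\label{sec-nbhd}
Fix $z\in\sB$ and put $H=U_z$. Let $s$ be a nonzero element of $E=H^0(X,\cL^k)$ for some $k\geq1$, and let $X_s\subset X$ be the affine open subset where $s\neq0$. Define
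\begin{align*}
\Lambda_s&=\{t\in E:|(t/s)(z)|<1\},\\
W_s&=\{x\in X_s^{an}:|(t/s)(x)|\leq1\text{ for all }t\in\Lambda_s\}.
\end{align*}
By Lem. \ref{lem-estimate}, $\Lambda_s$ is a $\bbZ_p$-lattice in $E$. Choose a basis $t_1,\dots,t_m$ of it and put
$$S={\rm Sym}(E_K)=K[t_1,\dots,t_m]\ \subset\ \hS=K\langle t_1,\dots,t_m\rangle .$$
Let $I\subset S$ be the homogeneous ideal of $X_K$ in the projective embedding given by $E$. The functions $t_j/s$ embed $X_s$ into affine space, and $W_s$ is the part of $X_s^{an}$ in the unit polydisc. So $W_s$ is an affinoid neighbourhood of $z$, and
\begin{equation}\label{eq-As}
\cA_s:=\cO(W_s)\ct_{\Qp}K=\hS/(1-s,I).
\end{equation}
We give $\cA_s$ the quotient norm. Since $\Lambda_ss'\subset\Lambda_{ss'}$, we have $W_{ss'}\subset W_s$, and the restriction $\cA_s\to\cA_{ss'}$ is contractive.

\begin{prop}\label{prop-nbhd}
\
\begin{itemize}
\item[(i)] The $W_s$ form a basis of neighbourhoods of $z$.
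\item[(ii)] Each $W_s$ is $H$-stable, and $\|h-1\|\leq p^{-2}$ both on $\cA_s$ and on $\hS$, where $H$ acts on $\hS$ through $E$. The resulting action of $\frg\subset D_r(H)$ on $\cA_s$ is the usual action by vector fields.
\end{itemize}
\end{prop}

\begin{proof}
(i) A basic neighbourhood of $z$ in $X_s^{an}$ is given by finitely many inequalities $|f|<c$ or $|f|>c$, with $0\neq f\in\cO(X_s)$ and $c>0$. As $|f(z)|\neq0$, each of them is implied by an inequality $|f'|\leq1$, where $f'=p^if^{\pm j}$ and $|f'(z)|<1$. Write these rational functions $f'$ with a common denominator $ss'$. Their numerators lie in $\Lambda_{ss'}$, so all the inequalities hold on $W_{ss'}$.

(ii) For $h\in H$, Lem. \ref{lem-estimate} gives
$$(h-1)\Lambda_s\subset p^e\Lambda_s,\qquad(h-1)s\in p^e\Lambda_s .$$
Therefore $|hs/s|=1$ and $|ht_j/hs|\leq1$ on $W_s$, which shows that $W_s$ is stable. Furthermore $h(t_j)\equiv t_j$ modulo $p^e\hS_{\leq1}$, and
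$$h(t_j/s)=(ht_j/s)(hs/s)^{-1}\equiv t_j/s\quad\text{modulo }p^e(\cA_s)_{\leq1}.$$
These elements topologically generate the two unit balls as $o_K$-algebras, so $\|h-1\|\leq p^{-e}\leq p^{-2}$. By (\ref{eq-log}), $\frx=\log h$ acts on $\cA_s$ as a continuous derivation which takes $t/s$ to $(s\cdot\frx t-t\cdot\frx s)/s^2$. This is the vector field defined by $\frx$.
\end{proof}

The next lemma only serves to express our results in the notation of \cite{PSS}.

\begin{lemma}\label{lem-limit}
The ring $\kappa(z)=\varinjlim_s\cO(W_s)$ is a field. For every $K$-Banach space $N$ there is an isomorphism of locally convex spaces
$$\varinjlim_s\,(\cA_s\ct N)\car\kappa(z)\ct_{\Qp}N .$$
\end{lemma}

\begin{proof}
The functions on $W_s$ vanishing at $z$ form a closed $H$-stable ideal. It is $\frg$-stable by (\ref{eq-log}), and $\frg$ generates the tangent sheaf. So its elements have zero Taylor series at any maximal ideal containing it, and they vanish on the connected component of $z$. Thus $\kappa(z)$ is a field.

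The point $z$ has a countable basis of neighbourhoods (\cite[3.2.9]{Ber}). Choose a cofinal sequence $W_{s_n}$, with $s_n$ dividing $s_{n+1}$, such that the coordinates $t_j/s_n$ of $W_{s_n}$ have absolute value $<1$ on $W_{s_{n+1}}$. The restriction maps are then compact. Replace $\cO(W_{s_n})$ by its factor $B_n$ belonging to the component of $z$. This does not change the limits and makes the restriction maps injective, so $\kappa(z)$ is of compact type.

Write $N\cong c_0(\Sigma,\Qp)$. We have to compare $\varinjlim c_0(\Sigma,B_n)$ with $c_0(\Sigma,\kappa(z))$. A null family in $\kappa(z)$ is bounded in some $B_n$ (\cite[Lem. 16.9]{NFA}). It is then relatively compact, hence null, in $B_{n+1}$. This gives a continuous bijection. If all members of a null family lie in an open lattice $\sum_n\epsilon_n(B_n)_{\leq1}$, then all but finitely many lie in a single summand, so the family lies in $\sum_n\epsilon_nc_0(\Sigma,B_n)_{\leq1}$. Hence the bijection is open.
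\end{proof}

\section{The sheaf of distribution operators}

\subsection{Sheaves attached to systems}\label{sec-systems}
By a {\it system} we mean a family of $K$-vector spaces $N_z$, $z\in\sB$, with transitive maps $N_z\to N_{z'}$ for $z'\in St(z)$ which are the identity within each facet. A system defines a constructible sheaf $\underline N$. Its sections over an open set are the maps $z\mapsto f(z)\in N_z$ such that, near every point $z_0$, the value $f(z)$ is the image of $f(z_0)$.

Suppose that the $N_z$ are Banach spaces and that the maps are continuous. Then we also define a sheaf $\cO_\sB\ct\underline N$. Its sections are the maps $z\mapsto f(z)\in\kappa(z)\ct_{\Qp}N_z$ such that, near every point $z_0$, the value $f(z)$ is the image of one element $f_0\in\cO(W)\ct_{\Qp}N_{z_0}$, for some affinoid neighbourhood $W$ of $z_0$.

\begin{lemma}
The stalks of $\underline N$ and $\cO_\sB\ct\underline N$ at $z$ are $N_z$ and $\kappa(z)\ct_{\Qp}N_z$.
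\end{lemma}

\begin{proof}
We treat the second sheaf; the first is easier. By transitivity, every $f_0\in\cO(W)\ct_{\Qp}N_z$ defines a section on the part of $St(z)$ lying in the interior of $W$. So evaluation at $z$ is surjective, by Lem. \ref{lem-limit}. If $f_0$ has value $0$ at $z$, then by the same lemma it vanishes on a smaller $W$, and the section is zero near $z$.
\end{proof}

The constant system $K$ gives $\cO_{\sB,K}$. For $z'\in St(z)$, Lem. \ref{lem-univ} extends the inclusion $U_z\subset U_{z'}$ to a homomorphism $D_r(U_z)\to D_r(U_{z'})$. By density these maps are transitive and compatible with $D(U_z)\subset D(U_{z'})$. In particular they are the identity on $U(\frg_K)$. So $D_r(U_z)$, $D_r(U_z)_\theta$ and $M_r(U_z)$ form systems, and we obtain the sheaves
$$\uD,\qquad\uDt,\qquad\uM,\qquad\cO_\sB\sm\uD:=\cO_\sB\ct\uD .$$
In \cite[7.1, 7.2, 8.1]{PSS} these sheaves are described by means of coverings of the stars.

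An element $g\in G$ induces isomorphisms $\cO(W)\to\cO(gW)$. It also induces $D_r(U_z)\to D_r(U_{gz})$, by Lem. \ref{lem-univ} applied to conjugation, and
$$M_r(U_z)\to M_r(U_{gz}),\qquad\delta\otimes m\mapsto g\delta g^{-1}\otimes gm .$$
By density of the group rings, these maps are compatible with the maps of the systems and with products in $G$, and they restrict to ${\rm Ad}(g)$ on $\frg$. So all four sheaves are $G$-equivariant, and $\uM$ is an equivariant $\uDt$-module.

\subsection{Multiplication and twisting}

\begin{prop}\label{prop-algebra}
The space $\kappa(z)\ct_{\Qp}D_r(U_z)$ has a unique structure of topological $K$-algebra extending the multiplication of $\kappa(z)\sm U_z$. Under pointwise multiplication $\cO_\sB\sm\uD$ is an equivariant sheaf of algebras. The natural maps to it from $\uD$ and from $\cO_{\sB,K}\sm U(\frg_K)$ are equivariant homomorphisms.
\end{prop}

\begin{proof}
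By Props. \ref{prop-skew} and \ref{prop-nbhd} and Lem. \ref{lem-limit}, the stalk is the limit of a sequence of Banach algebras $R_n=\cA_{s_n}\sm D_r(U_z)$ along contractive homomorphisms. Multiplication is separately continuous. It is continuous because the open lattices $\sum_n\epsilon_n(R_n)_{\leq1}$ with $0<|\epsilon_n|\leq1$ are closed under it. Uniqueness follows from density.

Two sections near $z$ come from elements $f_0,f_0'$ of some $\cA_s\sm D_r(U_z)$. Let $z'\in St(z)$ be interior to $W_s$, and choose a neighbourhood $W_{s'}\subset W_s$ of $z'$ of the form considered in \ref{sec-nbhd}. The map $\cA_s\sm D_r(U_z)\to\cA_{s'}\sm D_r(U_{z'})$ is multiplicative by Prop. \ref{prop-skew}(iii). So the pointwise product comes from $f_0f_0'$ and is a section.

An element $g\in G$ takes the neighbourhood $W_s$ of $z$ to the neighbourhood $W_{gs}$ of $gz$, so it acts multiplicatively, again by Prop. \ref{prop-skew}(iii). The last assertion follows from Props. \ref{prop-skew}(i) and \ref{prop-nbhd}(ii).
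\end{proof}

The sheaf $\Dan$ is the quotient of $\cO_{\sB,K}\sm U(\frg_K)$ by the ideal generated by $\cJ$. Let $\sI_\chi$ be the right ideal of $\cO_\sB\sm\uD$ generated by $\cJ$, and put $\sDc=(\cO_\sB\sm\uD)/\sI_\chi$.

For $z$, $H=U_z$ and $s$ as in \ref{sec-nbhd}, let $J_s\subset\cA_s\otimes\tg$ be the submodule generated by $\cJ(X_{s,K})$. It is the module of sections over $W_{s,K}$ of an equivariant bundle, so it is $H$-stable. The vector field underlying an element $\xi\in J_s$ is zero. By the Leibniz rule, the action of $\xi\in\cA_s\sm D_r(H)$ on $\cA_s\ct N$ is therefore
\begin{equation}\label{eq-star}
\xi y=\xi*y .
\end{equation}

\begin{prop}\label{prop-twist}
The ideal $\sI_\chi$ is two-sided and $G$-stable. The map $\uD\to\sDc$ factors through $\uDt$.
\end{prop}

\begin{proof}
By (\ref{eq-star}), the right ideal of $\cA_s\sm D_r(H)$ generated by $J_s$ is $J_s*D_r(H)$. By Lem. \ref{lem-sub} it is also a left ideal. The stalk of $\sI_\chi$ at $z$ is the limit of these ideals, so it is two-sided. Stability under $G$ follows from the equivariance of $\cJ$. The map from $Z(\frg_K)$ to the stalk of $\sDc$ at $z$ passes through the generic stalk of $\cD_\chi$. By Thm. \ref{thm-BB} it is given by $\theta$.
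\end{proof}

Both ways around the square in the introduction are induced by the inclusion of $U(\frg_K)$ in $\cO_\sB\sm\uD$, so the square commutes. This proves part (i) of the theorem.

\section{The localization functor}

\subsection{Stalks}
Let $M$ be a coadmissible $D(G)_\theta$-module. The sheaf $\sL_{r,\chi}(M)=\sDc\otimes_{\uDt}\uM$ is functorial in $M$. It is an equivariant $\sDc$-module, because both factors and the map $\uDt\to\sDc$ are equivariant.

\begin{prop}\label{prop-stalk}
For $z\in\sB$ and $N=M_r(U_z)$ there is a natural isomorphism
$$\sL_{r,\chi}(M)_z=\varinjlim_s\Phi_{J_s}(N).$$
\end{prop}

\begin{proof}
The stalk is the limit over $s$ of the modules $(R/J_sR)\otimes_{D_r(U_z)}N$, where $R=\cA_s\sm D_r(U_z)$. By (\ref{eq-basechange}) and (\ref{eq-star}) this module is $\Phi_{J_s}(N)$.
\end{proof}

The limit is the quotient of $\kappa(z)\ct_{\Qp}N$ by the images of the operators $\xi-\lambda^\circ(\xi)$, $\xi\in\frb_\eta$. Dividing first by $\frn_\eta$ and then by the remaining operators gives the description in part (ii) of the theorem.

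\subsection{Exactness}
We keep $z$, $H=U_z$, $s$, $E$, $S$, $\hS$ and $I$ as in \ref{sec-nbhd}.

\begin{prop}\label{prop-exact}
If $\chi$ is dominant and regular, then $\Phi_{J_s}$ is exact on finitely generated $D_r(H)_\theta$-modules.
\end{prop}

\begin{proof}
{\it Step 1: passage to the cone.} Write $S=\bigoplus S_n$. Let $\frJ_n\subset S_n\otimes\tg$ consist of the elements whose image in $H^0(X_K,\cL^{kn}\otimes\tg)$ is a section of $\cL^{kn}\otimes\cJ$. Then $\frJ=\bigoplus\frJ_n$ is a $G$-stable graded $S$-module containing $I\otimes\tg$. Choose homogeneous generators $\xi_1,\dots,\xi_l$ of $\frJ$, let $J=\hS\frJ\subset\hS\otimes\tg$, and put
$$P(N)=(S\otimes N)\Big/\sum_i\xi_i*(S\otimes N),\qquad\hP(N)=\Phi_J(N)=(\hS\ct N)/(J*N).$$

For $0\neq t\in E$ we have $\cO(X_{t,K})=S/(1-t,I)$, and $\frJ$ maps onto $\cJ(X_{t,K})$. Indeed, a section of $\cJ$ over $X_{t,K}$ has the form $u/t^n$ with $u\in S_n\otimes\tg$, and $u$ lies in $\frJ_n$ because $\cJ$ is a subbundle and $X_t$ is dense. Since $I\otimes1\subset\frJ$, this and (\ref{eq-As}) give isomorphisms of vector spaces, natural in $N$:
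\begin{align}
P(N)/(1-t)P(N)&=\Delta_\chi(N)(X_{t,K}),\label{eq-alg}\\
\hP(N)/(1-s)\hP(N)&=\Phi_{J_s}(N).\label{eq-an}
\end{align}

{\it Step 2: $1-s$ is injective on $\hP(N)$.} The ring $\hS\sm D_r(H)$ is left noetherian, by Lem. \ref{lem-noeth} and Prop. \ref{prop-nbhd}(ii). The module $\hS\ct N$ is finitely generated over it by (\ref{eq-basechange}). So its submodule $J*N$ (Lem. \ref{lem-sub}) is closed, and $\hP(N)$ is a finitely generated Banach module.

Every element of $\hS\ct N$ is the convergent sum of its homogeneous components, which lie in $S_n\otimes N$. The components of an element of $J*N$ lie in $\sum_i\xi_i*(S\otimes N)$. It follows that $P(N)\subset\hP(N)$, that every $y\in\hP(N)$ has well-defined homogeneous components $y_n\in P(N)$, and that $y=\sum y_n$. If $(1-s)y=0$, then $y_0=0$ and $y_n=sy_{n-1}$ for $n\geq1$, so $y=0$.

\vskip8pt

{\it Step 3: the failure of exactness on the cone.} Let $0\to N'\to N\to N''\to0$ be exact. By right exactness there is an exact sequence of finitely generated $\hS\sm D_r(H)$-modules
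\begin{equation}\label{eq-four}
0\longrightarrow Q\longrightarrow\hP(N')\longrightarrow\hP(N)\longrightarrow\hP(N'')\longrightarrow0 .
\end{equation}
We claim that $S_nQ=0$ for some $n$.

The maps preserve homogeneous components, so the homogeneous elements of $Q$ span a dense subspace of $Q$. Let $q$ be one of them. It lies in the kernel of $P(N')\to P(N)$. For $0\neq t\in E$ this map becomes injective modulo $1-t$, by (\ref{eq-alg}) and Thm. \ref{thm-BB}. Hence $q=(1-t)y$ with $y\in P(N')$. The components of $y$ are $q,tq,t^2q,\dots$, and only finitely many are nonzero. So $q$ is killed by a power of $t$. Letting $t$ run through a basis of $E$, we see that $q$ lies in
$$Q(n)=\{q'\in Q:S_nq'=0\}$$
for large $n$. Each $Q(n)$ is closed and stable under $\hS$ and $H$, so it is a submodule. By noetherianity the increasing chain of the $Q(n)$ becomes stationary. Its last term is closed and dense in $Q$, which proves the claim.

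\vskip8pt

{\it Step 4: conclusion.} By Step 3, $s$ is nilpotent on $Q$, so $(1-s)Q=Q$. Suppose that $y'\in\hP(N')$ maps to $(1-s)y\in\hP(N)$. The image of $y$ in $\hP(N'')$ is killed by $1-s$, so it vanishes by Step 2. By (\ref{eq-four}), $y$ is the image of some $w\in\hP(N')$. Then $y'-(1-s)w$ lies in $Q=(1-s)Q$, and so $y'\in(1-s)\hP(N')$. In view of (\ref{eq-an}), this says that $\Phi_{J_s}(N')\to\Phi_{J_s}(N)$ is injective. Since $\Phi_{J_s}$ is right exact, we are done.
\end{proof}

\begin{cor}
If $\chi$ is dominant and regular, then $\sL_{r,\chi}$ is exact on coadmissible $D(G)_\theta$-modules.
\end{cor}

\begin{proof}
The functor $M\mapsto M_r(U_z)$ is exact by Thm. \ref{thm-ST}(ii). Now apply Props. \ref{prop-stalk} and \ref{prop-exact}, and the exactness of filtered limits.
\end{proof}

\begin{rem}\label{rem-example}
Finite generation cannot be dropped here. Let $\bG={\rm SL}_2$, $K=\Qp$, $\chi=\rho$ and $z=x_0$. Let $y$ be the standard coordinate on $X={\mathbb P}^1$, and let $N=\Qp\langle x/p\rangle$ be the algebra of a disc in a second copy of ${\mathbb P}^1$. The action of $U_z$ on $N$ is small, so $N$ is a Banach $D_r(U_z)_\theta$-module. A generator of $\frn_\eta$ acts on $\kappa(z)\ct N$ as $(x-y)^2\partial_x$. The series $(y-x)^{-1}=\sum x^ny^{-n-1}$ converges in $\kappa(z)\ct N$, and this operator takes it to $1$. So the inclusion of the constants $\Qp\subset N$ induces the zero map on the coinvariants of the completed tensor products, although the source of that map is $\kappa(z)$. Thus exactness of the coinvariants is not a formal consequence of Thm. \ref{thm-BB}.
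\end{rem}

\section{Comparison with the two classical localizations}

\subsection{Smooth representations}
Let $V$ be an admissible smooth representation. As an admissible locally analytic representation it carries the finest locally convex topology (\cite[Thm. 6.6]{ST03}), so its dual $M$ is the full linear dual $V^*$. We have $\frg M=0$, and we take $\chi=\rho$, so that $\lambda=0$. The sections of the sheaf $\SSV$ of \cite[IV.1]{SS97} are the maps $z\mapsto f(z)\in\check V_{U_z}$ which are locally given by one vector of $\check V$. In other words, $\SSV$ is the sheaf attached in \ref{sec-systems} to the system of coinvariants $\check V_{U_z}$.

\begin{thm}
If $r<p^{-1/(p-1)}$, the inclusion $\check V\subset M$ induces isomorphisms $\SSV\cong\uM$ and
$$\cO_{\sB,K}\otimes\SSV\car\sL_{r,\rho}(M).$$
They are equivariant and natural in $V$.
\end{thm}

\begin{proof}
Put $H=U_z$ and $N=M_r(H)$. Since $M$ has dense image in $N$, we have $\frg N=0$. The bound on $r$ gives $h=\exp(\log h)$ in $D_r(H)$, so $H$ acts trivially on $N$. Dualizing the exact sequence
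$$0\longrightarrow V^H\longrightarrow V\xrightarrow{(h_i^{-1}-1)_i}V^d$$
shows that $M/\sum_i(h_i-1)M=(V^H)^*$. So $M\to N$ factors through a map $(V^H)^*\to N$. This map has dense image and finite dimensional source, hence is surjective. It has a left inverse, because $(V^H)^*$ with its trivial $H$-action is a $D_r(H)$-module. Thus $N=(V^H)^*$, and the natural map $\check V_H\to(V^H)^*$ is bijective. We obtain an isomorphism of systems, and so $\SSV\cong\uM$.

Since $N$ is finite dimensional and $J_s*N=0$, we have $\Phi_{J_s}(N)=\cA_s\otimes N$. By Prop. \ref{prop-stalk}, the natural map $\cO_{\sB,K}\otimes\uM\to\sL_{r,\rho}(M)$ is bijective on stalks. All maps used are equivariant and natural.
\end{proof}

\subsection{Algebraic representations}
Let $M$ be a finite dimensional algebraic representation of $\bG$ over $K$ with infinitesimal character $\theta$.

\begin{thm}
For every $r\in[p^{-1},1)\cap p^\bbQ$, the maps $\Dan\to\sDc$ and $M\to\uM$ induce an isomorphism of $\Dan$-modules
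$$\Dan\otimes_{U(\frg_K)_\theta}M\car\sL_{r,\chi}(M),$$
natural in $M$.
\end{thm}

\begin{proof}
As $\bG$ is split, $M$ is defined over $\Qp$. By Lem. \ref{lem-estimate} the action of $U_z$ on $M$ is small for a suitable norm, so the action of $D(U_z)$ extends to $D_r(U_z)$. Hence $M\to M_r(U_z)$ has a left inverse. It also has dense image and finite dimensional source, so it is bijective. By Prop. \ref{prop-stalk}, the stalk of $\sL_{r,\chi}(M)$ at $z$ is $\varinjlim_s(\cA_s\otimes M)/(J_s*M)$. This is also the stalk of the left hand side, and the map in question induces the identity on it.
\end{proof}

This proves parts (iv) and (v) and completes the proof of the theorem.

\end{document}
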